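\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\begin{document}
\title{Cumulative Shrinkage Priors and the Detection Threshold\\
for the Number of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
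\maketitle

\begin{abstract}
This paper determines when spike-and-slab priors on the columns of an overfitting
loading matrix recover the number of factors. We consider the exact posterior of a
Gaussian factor model whose dimension $m$ is proportional to the sample size $n$
and whose $m$ idiosyncratic variances are unknown. The main theorem bounds
posterior odds by explicit prior odds, for an almost arbitrary prior on the column
variances. It has two consequences. First, a generalized cumulative shrinkage
process prior with a Dirac spike at zero and a triple gamma slab needs no tuning to
be optimal: the posterior concentrates on the number of factors above the
Baik--Ben Arous--P\'ech\'e threshold, below which no method is consistent. The
posterior error probability is $n^{-a+o_P(1)}$, where $a$ is the shape parameter of
the slab at zero. Second, the continuous triple gamma spike of
Fr\"uhwirth-Schnatter (2023) recovers $H_0$ pervasive factors among $H$ columns if
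and only if $a(H-H_0)$ is at least the shape parameter of the prior on the deflator.
Otherwise, the posterior has an explicit non-degenerate limit.
\end{abstract}

\section{Introduction}

A main attraction of shrinkage priors is that the size of a model can be read off a
single posterior distribution. Factor analysis is a leading example. One observes
independent vectors
\begin{equation}\label{true}
 y_t=\beta_0f_t+\epsilon_t,\qquad f_t\sim N_{H_0}(0,I),\quad
 \epsilon_t\sim N_m(0,\Sigma_0),\qquad t=1,\dots,n,
\end{equation}
where $\beta_0$, $\Sigma_0=\Diag(\sigma_{01}^2,\dots,\sigma_{0m}^2)$ and $H_0$ are
unknown. A model with too many, possibly infinitely many, columns is then fitted
\cite{BD}. Under the cumulative shrinkage process (CUSP) prior \cite{LDD}, its
extensions \cite{KC,FS} and the exchangeable shrinkage process (ESP) priors
\cite{FS}, the variance of each column comes from a spike or from a slab. The number
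$H^\star$ of columns in the slab estimates $H_0$. The evidence that this works has
come mainly from simulations. Three lines of theory are related to the question.

The first concerns what any method can achieve. If $m/n\to\gamma$, a factor produces
an outlying sample eigenvalue only when its strength, relative to the noise, exceeds
$\sqrt\gamma$ \cite{BBP,Paul}. Below this value it cannot be detected consistently
\cite{OMH1,OMH2}. Estimators designed around the threshold exist, also for unequal
idiosyncratic variances \cite{FGZ}.

The second concerns exact posteriors for sparse loadings. An upper bound on the
number of factors is obtained in \cite{RG}, and consistency is proved in
\cite{GZ,OK,OLK}. These consistency results assume a common idiosyncratic variance
and use priors whose penalty on the rank grows with the dimension. In \cite{OLK},
for instance, the number $s$ of non-zero rows must satisfy $s\log(m\vee n)=o(n)$.
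This excludes dense loadings when $m$ is proportional to $n$.

The third studies approximations or special aspects of the posterior. It includes
variational Bayes \cite{NTSB}, information criteria \cite{BCF,LPKL}, empirical Bayes
with spectral estimates of the factors \cite{MD}, and marginal likelihoods for fixed
$m$ \cite{Drton}. For an ESP prior, \cite{Gru} derives the boundary at which a column
is activated, conditionally on its loadings and the shrinkage parameters, and studies
weak factors by simulation.

This paper contributes a general theorem and two applications.
Theorem~\ref{main} reduces posterior odds in the overfitting model to a calculation
under the prior, losing only logarithmic factors in our applications. Such precision
is needed, because an untuned prior penalizes a redundant column only by a power of
$n$, although the column has $m$ parameters. Theorem~\ref{dirac} shows that
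generalized CUSP priors with a Dirac spike find every factor above the threshold and
no others. To our knowledge, this is the first proof that an exact factor model
posterior attains the detection threshold. Theorem~\ref{esp} gives a necessary and
sufficient condition for consistency of the prior proposed in \cite{FS}.

Section~\ref{sec:prior} specifies the priors and the data generating process.
Section~\ref{sec:post} states the bound on posterior odds, Section~\ref{sec:app}
applies it, and Section~\ref{sec:con} concludes. The bound is proved in the Appendix.

\section{Column-wise shrinkage priors}\label{sec:prior}

\subsection{Definition}

\begin{definition}\label{def}
Consider model \eqref{true} with unknown $\Sigma=\Diag(\sigma_i^2)$ and a loading
matrix $\beta$ with $H\le\infty$ columns. Let $\omega$ collect a global scale
$\kappa>0$, column scales $\theta_h\ge0$, and any further hyperparameters and
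indicators. Its prior may depend on $n$. Given $\omega$, let independently
\[
 \sigma_i^2\sim\mathcal G^{-1}(c^\sigma,b^\sigma),\qquad
 \beta_{ih}\mid\Sigma\sim N(0,\kappa\theta_h\sigma_i^2),
\]
with fixed $c^\sigma,b^\sigma>0$. Let $K$ be the number of non-zero $\theta_h$. We
speak of a \emph{column-wise shrinkage prior} if $K<\infty$ almost surely and
\begin{equation}\label{tail}
 n^{-1}\log\PP(K>k_n)\to-\infty\qquad\text{for some }k_n\to\infty
 \text{ with }k_n=o(n).
\end{equation}
\end{definition}

We write $\PP$ for the prior and $\PP(\cdot\mid y)$ for the posterior. The
\emph{strength} of column $h$ is $\eta_h=m\kappa\theta_h$, the prior mean of
$\sum_i\beta_{ih}^2/\sigma_i^2$ given $\omega$. The ordered strengths are
$\eta_{(1)}\ge\eta_{(2)}\ge\cdots$, with $\eta_{(j)}=0$ for $j>K$.

\subsection{Examples}

Generalized CUSP and ESP priors \cite{FS} draw binary indicators $S_h$ and then,
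independently,
\begin{equation}\label{ss}
 \theta_h\mid S_h\sim(1-S_h)P_{\rm spike}+S_hP_{\rm slab},\qquad
 H^\star=\textstyle\sum_hS_h.
\end{equation}
Condition \eqref{tail} holds for all of them, with arbitrary hyperpriors, if
$H=o(n)$.

If the spike is a Dirac mass at zero, then $K=H^\star$ and $H$ may be much larger.
Under the ESP prior with slab probabilities $\tau_h\sim{\rm Beta}(\alpha/H,1)$ and
fixed $\alpha$, $K$ is binomial with mean at most $\alpha$. Under the infinite CUSP
prior with fixed $\alpha$, the slab probabilities form a Poisson process with
intensity $\alpha/x$ on $(0,1)$, so $K$ is Poisson with mean $\alpha$. In both cases
$\PP(K\ge k)\le\alpha^k/k!$, and \eqref{tail} holds with $k_n=n/\sqrt{\log n}$.

\subsection{The data generating process}

Write $\Sigma_0^{-1/2}\beta_0\beta_0^\top\Sigma_0^{-1/2}=U_0\Diag(\lambda)U_0^\top$.
Here $\lambda_1\ge\dots\ge\lambda_{H_0}>0$ are the true strengths, and $U_0$ has
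orthonormal columns and rows $u_i$. These quantities are deterministic and may
depend on $n$.

\begin{assumption}\label{ass}
As $n\to\infty$, $m/n\to\gamma\in(0,\infty)$. For fixed $0\le r\le H_0$,
$C_0<\infty$ and $\delta\in(0,1]$:
\begin{itemize}\itemsep0pt
\item[(i)] $C_0^{-1}\le\sigma_{0i}^2\le C_0$ for all $i$;
\item[(ii)] $m\sum_i\|u_i\|^4\le C_0$;
\item[(iii)] $\sqrt\gamma+\delta\le\lambda_j\le C_0m$ for $j\le r$, and
 $\lambda_j\le\sqrt\gamma-\delta$ for $j>r$.
\end{itemize}
\end{assumption}

Condition (ii) says that the loadings are spread over many variables. Some condition
of this kind is needed, since a factor loading on a single variable is not
identified. It holds with probability tending to one if the standardized rows are
drawn independently from a law with finite fourth moments and a non-singular second
moment matrix. This covers the dense and the sparse design of \cite{FS}. Condition
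(iii) allows weak factors ($\lambda_j=O(1)$), pervasive factors
($\lambda_j\asymp m$) and anything in between.

The factors $j>r$ are out of reach. The following statement is essentially due to
\cite{OMH1,OMH2}; a short proof is included in the Appendix.

\begin{proposition}\label{lower}
Let $r<H_0$ and let $\Sigma_0=I$ be known. No estimator of the number of factors is
consistent along all sequences that satisfy Assumption~\ref{ass} and have strengths
$(\lambda_1,\dots,\lambda_{H_0})$ or $(\lambda_1,\dots,\lambda_r)$.
\end{proposition}

\section{Posterior inference}\label{sec:post}

Fix an integer $\bar K\ge r$ and put $t_k=\min\{\delta,\sqrt{(k+1)/n}\,\log n\}$.
The following two events say that $r$ columns match the detectable factors and that
the other columns are small:
\begin{align*}
 \cB^+&=\Big\{K\le k_n,\quad\max_{j\le r}\Big|\log\frac{\eta_{(j)}}{\lambda_j}\Big|\le t_K,
   \quad\eta_{(r+1)}\le\sqrt\gamma+\delta\Big\},\\
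 \cB^-&=\Big\{K\le\bar K,\quad\max_{j\le r}\Big|\log\frac{\eta_{(j)}}{\lambda_j}\Big|
   \le\frac1{\sqrt n\log n},\quad\eta_{(r+1)}\le\frac1{\log n}\Big\}.
\end{align*}

\begin{theorem}[Posterior odds]\label{main}
Take a column-wise shrinkage prior and let Assumption~\ref{ass} hold. Let $\cA$ and
$\cB\subseteq\cB^-$ be any sequences of events concerning $\omega$, with
$\PP(\cB)>0$. Then, for every $D>0$ and every sequence $\xi_n\to\infty$,
\[
 \frac{\PP(\cA\mid y)}{\PP(\cB\mid y)}
 =O_P\!\left(\frac{\EE\big(\xi_n^{K}\,\I_{\cA\cap\cB^+}\big)+n^{-D}}{\PP(\cB)}\right),
\]
where $\EE$ is the prior expectation and $O_P$ refers to the law \eqref{true} of the
data.
\end{theorem}

Neither $\Sigma_0$ nor $U_0$ appears on the right-hand side. Taking
$\cA=(\cB^+)^c$ gives
\begin{equation}\label{conc}
 \PP(\cB^+\mid y)\to1\text{ in probability, whenever }
 \PP(\cB^-)\ge n^{-C}\text{ for some }C.
\end{equation}

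The proof starts from a case in which Bayes factors have known expectations: the
matrix $U_0$ is uniformly distributed, and the variances have the scale invariant
prior. The main work is to pass from there to a fixed $U_0$. With known variances
this would follow from rotation invariance, but the $m$ unknown variances destroy
that invariance. We show that it survives up to a factor $e^{O(K+1)}$. Before that,
we must exclude Heywood configurations, in which a column absorbs the noise of a
single variable.

\section{Application in sparse Bayesian factor analysis}\label{sec:app}

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Generalized CUSP priors with a Dirac spike}

We say that the slab has \emph{shape} $a>0$ if it has a density such that
$p_{\rm slab}(x)/x^{a-1}$ is bounded above on $(0,\infty)$ and bounded away from zero
on every interval $(0,x_0]$. The triple gamma slab ${\rm F}(2a^\theta,2c^\theta)$
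of \cite{FS} has shape $a^\theta$.

\begin{theorem}[Optimal recovery without tuning]\label{dirac}
Take a column-wise shrinkage prior of the form \eqref{ss} with a Dirac spike at zero
and a fixed slab of shape $a$. Let $\kappa$ be constant or have an independent,
fixed inverse gamma prior. Suppose that $\PP(H^\star=r)$ and $\PP(H^\star=r+1)$ are
bounded away from zero. Under Assumption~\ref{ass},
\[
 \PP(H^\star\ne r\mid y)=n^{-a+o_P(1)}.
\]
In particular, $\PP(H^\star=H_0\mid y)\to1$ in probability if
$\lambda_{H_0}\ge\sqrt\gamma+\delta$.
\end{theorem}

The infinite CUSP prior with fixed $\alpha$ is covered. Its hyperparameters involve
none of $m$, $n$, $H_0$ and $\delta$. By Proposition~\ref{lower}, no procedure has a
lower threshold.

\begin{proof}
Put $\Theta_n=n^{-r/2}\prod_{j\le r}(\lambda_j/m)^a\ge n^{-C}$. Given $K=k$ and
$\kappa$, the non-zero $\eta_h/m$ are independent with density at most
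$C\kappa^{-a}x^{a-1}$, and $\EE\kappa^{-ak}\le C^kk^{ak}$. There are at most $k^r$
ways to choose the $r$ largest columns. Hence, for $k\ge r$,
\[
 \PP(\cB^+\mid K=k)\le k^rC^kk^{ak}\,t_k^r\prod_{j\le r}(\lambda_j/m)^a\,m^{-a(k-r)}
 \le C\Theta_n(\log n)^r\{C(k/m)^a\}^{k-r}.
\]
For $k<r$ this probability is zero. Take $\bar K=r+1$. Restricting $\kappa$ to a
compact interval gives, for $k\in\{r,r+1\}$,
\[
 \PP(\cB^-\mid K=k)\ge c\,\Theta_n(\log n)^{-r}(m\log n)^{-a(k-r)}.
\]
Choose $\xi_n\le\log n$ with $\xi_n(k_n/m)^a\to0$. Summing over $r<k\le k_n$ yields
\[
 \EE\big(\xi_n^K\I\{K\ne r\}\I_{\cB^+}\big)\le C\Theta_n(\log n)^{2r+1}m^{-a}.
\]
Theorem~\ref{main} with $\cA=\{K\ne r\}$, $\cB=\cB^-\cap\{K=r\}$ and large $D$ gives
$\PP(K\ne r\mid y)=O_P(n^{-a}\log^{3r+1}n)$. With $\cA=\{K=r\}$ and
$\cB=\cB^-\cap\{K=r+1\}$ it gives
$\PP(K=r\mid y)/\PP(K=r+1\mid y)=O_P(n^a\log^{3r+a}n)$, which is the matching lower
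bound.
\end{proof}

\subsection{The triple gamma ESP prior}

The prior proposed in \cite[Section~5]{FS} has a continuous spike. With $H$ fixed,
\begin{equation}\label{tg}
 \theta_h\mid S_h,\nu_0\sim\nu_0^{1-S_h}\,{\rm F}(2a^\theta,2c^\theta),\qquad
 \nu_0\sim\mathcal G(c^\nu,c^\nu/E^\nu),\qquad
 \kappa\sim\mathcal G^{-1}(c^\kappa,b^\kappa).
\end{equation}
The deflator $\nu_0$, the scale $\kappa$ and $S=(S_1,\dots,S_H)$ are independent. We
allow any fixed exchangeable law for $S$ with full support.

\begin{theorem}\label{esp}
Let Assumption~\ref{ass} hold and take prior \eqref{tg} with $H\ge r$. Suppose that
$\lambda_j/m\to\vartheta_j>0$ for $j\le r_1$ and $\lambda_j=O(1)$ for $j>r_1$.
\begin{itemize}\itemsep0pt
\item[(a)] If $a^\theta(H-r_1)\ge c^\nu$, then $\PP(H^\star=r_1\mid y)\to1$ in
 probability.
\item[(b)] If $a^\theta(H-r_1)<c^\nu$, then for $k=0,\dots,H$, in probability,
\[
 \PP(H^\star=k\mid y)\to\frac{\sum_{S:\,\sum_hS_h=k}\varpi(S)}{\sum_S\varpi(S)}>0,
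 \qquad
 \varpi(S)=\PP(S)\,\EE\prod_{h=1}^H
 \frac{\kappa_h^{c^\theta}}{(c^\theta\kappa_h+a^\theta\vartheta_h)^{a^\theta+c^\theta}}.
\]
Here $\kappa_h=\kappa\nu_0^{1-S_h}$, $\vartheta_h=0$ for $h>r_1$, and the expectation
is over $(\kappa,\nu_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $K=\bar K=H$. Put $H_1=H-r_1$. Place the first $r_1$ columns in the slab and the
others in the spike, and restrict to $\kappa\in[1,2]$ and $m\nu_0\in[1,2]$. This gives
\begin{equation}\label{mass}
 \PP(\cB^-)\ge c\,m^{-c^\nu}n^{-r/2}(\log n)^{-C}.
\end{equation}
All negative moments of $\kappa$ are finite, and $\EE\nu_0^{-u}<\infty$ if and only
if $u<c^\nu$. On $\cB^+$, call the $r_1$ strongest columns large and the other $H_1$
columns small. Put $v=\min(c^\theta,c^\nu)$.

First let $a^\theta H_1>c^\nu$. Condition on $(S,\kappa,\nu_0)$ and fix one of the
finitely many orderings of the columns. The constraint in $\cB^+$ has probability at
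most $C\min\{1,(m\kappa_h)^{-a^\theta}\}$ for a small column, and at most
$C\min\{1,\kappa_h^v\}$ for a large one. Each of the $r$ strongest columns
contributes a further factor $t_H$. If $H^\star\ne r_1$, there are two possibilities.

If $j\ge1$ small columns are in the slab, the prior probability is at most
$Ct_H^r\,m^{-a^\theta j-u}$ for any $0\le u\le a^\theta(H_1-j)$ with $u<c^\nu$. We
can choose $u$ so that $a^\theta j+u>c^\nu$. Otherwise, all small columns and some
large column are in the spike. The probability is then at most
$Ct_H^r\,m^{-u}\EE(\kappa\nu_0)^{v-u}$ for any $u$ with
$c^\nu<u<\min(a^\theta H_1,c^\nu+v)$, and this expectation is finite. Both bounds are
smaller than \eqref{mass} by a power of $n$. Theorem~\ref{main} with $\xi_n=\log n$
gives (a).

Now let $a^\theta H_1\le c^\nu$. By \eqref{conc} and \eqref{mass}, the posterior of
$\eta/m$ concentrates at the permutations of $\vartheta$. Given $\eta$, the
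indicators are independent of the data. By the form of the F density, their
conditional probabilities are proportional to $\varpi(S)$ with $\vartheta$ replaced
by $\eta/m$. By exchangeability it suffices to let $\eta/m\to\vartheta$. The factors
in $\varpi(S)$ are dominated by $C\kappa_h^{-a^\theta}$ for small columns and by
$C\min\{1,\kappa_h^v\}$ for large ones. If $a^\theta H_1<c^\nu$, dominated convergence
gives (b). If $a^\theta H_1=c^\nu$, all weights stay bounded except that of the
configuration with exactly the large columns in the slab. That weight diverges by
Fatou's lemma, which completes (a).
\end{proof}

When all factors are pervasive, prior \eqref{tg} is therefore consistent if and only
if
\[
 a^\theta(H-H_0)\ge c^\nu .
\]
Overfitting helps, because the redundant columns pull the deflator towards zero. The
criterion recalls the emptying condition for overfitted mixtures \cite{RM}, but it
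depends on the number of redundant columns.

In the two larger designs of \cite{FS}, $c^\nu=10$ and $H-H_0$ is 14 or 15. The
criterion holds for $a^\theta=2.5$ and $1$ and fails for $a^\theta=0.5$. The median
values of $\PP(H^\star=H_0\mid y)$ in Table~1 of \cite{FS} are 0.97--0.99,
0.81--0.88 and 0.52--0.57, respectively. This is in qualitative agreement with the
theorem, although $n=100$ is too small to test a limit.

Weak factors do not enter either limit in Theorem~\ref{esp}, even when they are
detectable. They are nevertheless present in the posterior draws. By \eqref{conc}
with $\delta/2$ in place of $\delta$, the number of columns with
$m\kappa\theta_h>\sqrt\gamma+\delta/2$ equals $r$ with posterior probability tending
to one.

\section{Conclusion}\label{sec:con}

In an overfitting factor model, the data determine the strengths of the detectable
factors and confine the other columns to strengths below about $\sqrt\gamma$. The
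prior decides what this implies for $H^\star$. With a Dirac spike and a slab of
polynomial shape, the result is an optimal count of the factors. With the continuous
triple gamma spike, weak factors are missed, and consistency for pervasive factors
depends on an inequality between the hyperparameters.

The results assume Gaussian data, a fixed $H_0$, spread-out loadings and $m$
proportional to $n$. They do not cover factors exactly at the threshold, element-wise
sparsity priors, or the mixing of MCMC samplers.

\section*{Appendix}

\subsection*{A.1\quad Notation and standard tools}

Constants do not depend on $n$ or on the model parameters, and all statements are for
large $n$. A statement holds \emph{with high probability} if, for every
$\varepsilon>0$, its constants can be chosen so that it holds with probability at
least $1-\varepsilon$. We write $\|\cdot\|$ for the Euclidean or spectral norm,
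$\sigma_{\min}$ for the smallest singular value, and
$\mu[f;\cT]=\int_\cT f\,d\mu$. Gaussian matrices have independent $N(0,1)$ entries. A
frame is a matrix with orthonormal columns. If $H_0=0$, all terms containing a matrix
with $H_0$ columns vanish.

We use the following known facts; see \cite{Ver} for Gaussian and spherical vectors,
\cite{Mec} for $SO(d)$, and \cite{BS} for (F4).
\begin{itemize}\itemsep0pt
\item[(F1)] The singular values of a Gaussian $d\times k$ matrix lie within
 $\sqrt k+t$ of $\sqrt d$ with probability at least $1-2e^{-t^2/2}$. If the rows are
 instead independent and uniform on the sphere of radius $\sqrt k$, the norm exceeds
 $C(\sqrt d+\sqrt k)+t$ with probability at most $2e^{-ct^2}$.
\item[(F2)] Let $f$ be $L$-Lipschitz in the Frobenius norm. Then
 $\EE e^{t(f-\EE f)}\le e^{t^2L^2/2}$ for a Gaussian matrix, and
 $\EE e^{t(f-\EE f)}\le e^{Ct^2L^2/d}$ for a uniform element of $SO(d)$.
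\item[(F3)] If $Z$ is Gaussian $k\times n$ and $B$ is symmetric with $\|B\|\le C$, then
 $\|ZBZ^\top-\tr(B)I\|>nt$ has probability at most $2\cdot9^ke^{-cnt^2}$ for
 $t\le1$. This is the Hanson--Wright inequality applied on a net.
\item[(F4)] If $Z$ is Gaussian $m\times n$, the spectral distribution of $Z^\top Z/n$
 converges to a law $\mathsf m$ on $[0,(1+\sqrt\gamma)^2]$. The function
 $\rho(x)=\int(x-\ell)^{-1}\mathsf m(d\ell)$ increases to $1/(1+\sqrt\gamma)$ as
 $x\downarrow(1+\sqrt\gamma)^2$.
\end{itemize}

Given $\omega$, drop the zero columns, let $F$ be the Gaussian $n\times K$ matrix of
factors, and put $A=F\Diag(\eta/m)^{1/2}$. From now on $\PP$ is the prior of
$(\omega,A)$. Under the model, the standardized $m\times n$ data matrix is
$X=GA^\top+E$ with $G$ and $E$ Gaussian. Let $\QQ$ be the joint law of
$(\omega,A,X)$. Let $Q_\eta$ and $Q_\cB$ be the laws of $X$ given $\eta$ and given
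$\cB$. Given $A$, the rows $x_i$ of $X$ are independent $N_n(0,R_A^{-1})$, where
$R_A=(I+AA^\top)^{-1}$.

For any $m\times n$ matrix $X$, put $M_A(X)=XR_AX^\top/n$. Let $q_i$ be the diagonal
entries of $M_A(X)$, and let $\Gamma_A(X)$ be the largest eigenvalue of the
corresponding correlation matrix. With $b_i=2b^\sigma/\sigma_{0i}^2\in[c,C]$, put
\[
 L_A(X)=|R_A|^{m/2}\prod_iq_i^{-n/2},\qquad
 L_A^*(X)=|R_A|^{m/2}\prod_i(q_i+b_i/n)^{-n/2-c^\sigma}.
\]
The true data, standardized by the true variances, are
\[
 W=\Sigma_0^{-1/2}(y_1,\dots,y_n)=G_0A_0^\top+E,\qquad
 G_0=\sqrt m\,U_0,\qquad A_0=F_0\Diag(\lambda/m)^{1/2},
\]
with $F_0$ and $E$ Gaussian. Let $g_{0i}$ be the rows of $G_0$. Integrating out
$\beta$ and $\Sigma$ shows that the posterior of $(\omega,A)$ is proportional to
$d\mu^*=L_A^*(W)\,d\PP$.

Put $M_0=EE^\top/n$ and $e_i=(M_0)_{ii}-1$. By (F1) and Markov's inequality, the event
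\[
 \cN=\Big\{\|E\|\le C\sqrt n,\ \ \Big|\sum_ie_i\Big|\le C,\ \ n\sum_ie_i^4\le C,\ \
 \tfrac n4I\preceq F_0^\top F_0\preceq4nI\Big\}
\]
holds with high probability. On $\cN$ we also have $\sum e_i^2\le C$,
$\max|e_i|\le Cn^{-1/4}$ and $\|E\|_F^2=mn+O(n)$.

\subsection*{A.2\quad Contiguity and scale invariance}

Let $\bar P_\lambda$ be the law of $W$ when $U_0$ is replaced by a uniform frame. Put
$\lambda^+=(\lambda_1,\dots,\lambda_r)$. We write $P\lhd Q$ if $P$ is contiguous with
respect to $Q$. The second moment argument in the next proof is standard; see
\cite{PWBM}.

\begin{lemma}\label{contig}
$\bar P_\lambda\lhd\bar P_{\lambda^+}$ and $\bar P_\lambda\lhd Q_\cB$.
\end{lemma}

\begin{proof}
Under $Q_\lambda$, write $G=\sqrt m\,UT$, where $U$ is a uniform frame and $T$ is
independent of $U$, upper triangular, and equal to $I+O_P(m^{-1/2})$. Given $T$, the
law of $X$ is $\bar P_\lambda$ with $F_0$ replaced by $F_0\tilde T^\top$, where
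$\tilde T_{jl}=T_{jl}\sqrt{\lambda_l/\lambda_j}$. As the $\lambda_j$ decrease,
$\|\tilde T-I\|_F\le\|T-I\|_F$. When this is at most $C/\sqrt n$, the laws of
$F_0\tilde T^\top$ and $F_0$ have bounded $\chi^2$ divergences in both directions. So
$\bar P_\lambda$ and $Q_\lambda$ are mutually contiguous. The same holds for
$\lambda^+$.

A column of strength $\eta_h$ adds $\sqrt{nx}\,uv^\top$ to $X$, where $u,v$ are
uniform unit vectors and $x=\eta_h(1+o_P(1))$, all independent. Fix $x<\sqrt{m/n}$.
With independent copies $u',v'$, the $\chi^2$ divergence of $\sqrt{nx}\,uv^\top+E$
from $E$ is
\[
 \EE\exp(nx\,u^\top u'\,v^\top v')-1\le(1-x^2n/m)^{-1/2}-1 ,
\]
because the moments of $\sqrt m\,u^\top u'$ and $\sqrt n\,v^\top v'$ are at most the
Gaussian ones. Adding such a column to pure noise thus gives a contiguous law if
$\eta_h\le\sqrt\gamma-\delta$, and changes the law by $o(1)$ in total variation if
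$\eta_h\to0$. Both properties persist when the same independent columns are added on
both sides. Hence $Q_\lambda\lhd Q_{\lambda^+}$, which proves the first claim.

Changing $\log\eta_h$ by $o(n^{-1/2})$ changes the law of a column of $A$ by $o(1)$ in
total variation. So $Q_\eta$ is within $o(1)$ of $Q_{\lambda^+}$ uniformly on $\cB^-$,
which proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Such an estimator would be uniformly consistent over the frames satisfying (ii), for
each $C_0$. For a uniform frame, $m\sum\|u_i\|^4$ has bounded mean. The estimator
would therefore be consistent under both $\bar P_\lambda$ and $\bar P_{\lambda^+}$,
contradicting Lemma~\ref{contig}.
\end{proof}

Call a function of $(\omega,A,X)$ \emph{scale-free} if it is unchanged when the rows of
$X$ are multiplied by positive numbers. The next lemma combines the invariance
argument for right Haar priors \cite{BPV} with the Fubini step used in proofs of
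posterior contraction \cite{GGV}.

\begin{lemma}\label{inv}
Let $f\ge0$ be scale-free and $X\sim\bar P_\lambda$. Then
\[
 \frac{\int f(\omega,A,X)L_A(X)\,d\PP}{\int_\cB L_A(X)\,d\PP}
 =O_P\Big(\frac{\EE_\QQ f}{\PP(\cB)}\Big).
\]
\end{lemma}

\begin{proof}
Let $v=(x_i/\|x_i\|)_{i\le m}$. Given $A$, its density with respect to the uniform law
is the angular Gaussian density \cite{Tyl}
\begin{equation}\label{ang}
 L_A(X)\prod_i(\|x_i\|^2/n)^{n/2}.
\end{equation}
The ratio therefore equals $\EE_\QQ(f\mid v)/\QQ(\cB\mid v)$, whose mean under $Q_\cB$
is $\EE_\QQ f/\PP(\cB)$. Apply Markov's inequality and Lemma~\ref{contig}.
\end{proof}

\subsection*{A.3\quad Scale-free tests}

Let $p=\lfloor\min(m,n)/2\rfloor$. Fix disjoint sets $I_1,I_2$ of $p$ row indices with
$\sum_{i\in I_l}g_{0i}g_{0i}^\top\succeq(p/2)I$ for $l=1,2$. Random sets have this
property with probability tending to one, by (ii) and Chebyshev's inequality. Put
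$I(i)=I_2$ for $i\in I_1$ and $I(i)=I_1$ otherwise, and define
\[
 s_i(X)=\frac{{\rm dist}^2\big(x_i,\ {\rm span}\{x_l:l\in I(i)\}\big)}{n-p}.
\]
The ratios $s_i/\|x_i\|^2$ and $q_i/s_i$ are scale-free, and so is $\Gamma_A$.

Suppose that $X=BF^\top+E$ with $F,E$ Gaussian and $B=G\Diag(\eta/m)^{1/2}$ fixed. Let
$B_i$ and $g_i$ be the rows of $B$ and $G$. Gaussian regression gives
\begin{equation}\label{rss}
 s_i\sim(1+h_i)\frac{\chi^2_{n-p}}{n-p},\qquad
 h_i=B_i^\top(I+B_{I(i)}^\top B_{I(i)})^{-1}B_i\le g_i^\top(G_{I(i)}^\top G_{I(i)})^{-1}g_i .
\end{equation}

\begin{lemma}\label{pivot}
(a) For all $\omega$ and $t\ge C$, $\QQ(\Gamma_A\ge t\mid\omega)\le e^{-ctn}$.

(b) For $K\le k_n$ and $t\le1$,
$\QQ(\max_i|\log s_i|+\max_i|\log q_i|>t\mid\omega)\le Cm\,e^{CK-cnt^2}$.

(c) For every $D$ there is $c_D>0$ such that
$\QQ(\min_iq_i/s_i\le c_D\mid\omega)\le e^{-Dn}$ for $K\le k_n$.
\end{lemma}

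\begin{proof}
The matrix $XR_A^{1/2}$ is Gaussian. This gives (a) by (F1), and $nq_i\sim\chi^2_n$.
For Gaussian $G$, the last expression in \eqref{rss} is distributed as a ratio
$\chi_K^2/\chi^2_{p-K+1}$ of independent variables, with $p-K\ge cn$. Parts (b) and (c)
follow from the Chernoff bounds for $\chi^2$ variables, including
$\Pr(\chi_K^2>x)\le2^{K/2}e^{-x/4}$ and $\Pr(\chi_d^2<xd)\le(ex)^{d/2}$, and a union
bound over $i$.
\end{proof}

The next proof is a quantitative form of the usual resolvent argument for outlying
eigenvalues \cite{Paul,BGN}.

\begin{lemma}\label{test}
There is a scale-free set $\cG$ of $m\times n$ matrices with $\bar P_\lambda(\cG)\to1$
such that $Q_\eta(\cG)\le Cm\exp(CK-cnt_K^2)$ whenever $K\le k_n$ and
$\omega\notin\cB^+$.
\end{lemma}

\begin{proof}
Let $\ell_j(X)$ be the $j$th largest eigenvalue of $X^\top X/n$. Choose
$(1+\sqrt\gamma)^2<x_1<x_0$ with $1/\rho(x_0)<1+\sqrt\gamma+\delta/2$. With $Z$
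Gaussian $m\times n$, put
\[
 \rho_n(x)=\EE\,\frac1n\sum_{i=1}^n\frac1{x-\min(\ell_i(Z),x_1)}\quad(x\ge x_0),\qquad
 \Phi(x)=-\log\rho_n(\max(x,x_0)).
\]
The function $\Phi$ is non-decreasing and unbounded. As a function of $\log x$, it is
Lipschitz with constant $x_0/(x_0-x_1)$. By (F4), $\phi_0=\Phi(x_0)$ lies between
$\log(1+\sqrt\gamma)$ and $\log(1+\sqrt\gamma+\delta/2)$. Put
$\phi_j=\max\{\log(1+\eta_{(j)}),\phi_0\}$. We claim that, for $K\le k_n$, $j\le r+1$
and $t\le1$,
\begin{equation}\label{out}
 Q_\eta\big(|\Phi(\ell_j)-\phi_j|>t\big)\le Ce^{CK-cnt^2}.
\end{equation}
We may assume that $K/(nt^2)$ is below a small constant, since otherwise the bound is
trivial. In the rest of the argument we discard events whose probability is bounded
as in \eqref{out}.

In law, $X^\top X=Z_1^\top(I+\Diag(l))Z_1+Z_2^\top Z_2$. Here $Z_1$ consists of the
first $K$ rows of $Z$, and $Z_2$ of the others. The $l_j$ are the ordered non-zero
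eigenvalues of $G\Diag(\eta/m)G^\top$ and are independent of $Z$. By (F1),
$\|Z_2\|^2\le nx_1$ and $|\log(l_j/\eta_{(j)})|\le t/3$ for $j\le K$. If $j>K$, then
$\ell_j\le x_1$ and $\Phi(\ell_j)=\phi_j$.

Let $j\le K$, fix $x\ge x_0$, and put
\[
 B_x=(xI-Z_2^\top Z_2/n)^{-1},\qquad N_x=Z_1B_xZ_1^\top/n .
\]
Then $\ell_j>x$ if and only if the $j$th eigenvalue of
$(I+\Diag(l))^{1/2}N_x(I+\Diag(l))^{1/2}$ exceeds one. After multiplication by $x$,
the average defining $\rho_n(x)$ lies in $[1,C]$ and is $C/n$-Lipschitz in $Z$,
uniformly in $x$. By interlacing, it changes by at most $CK/n$ when $Z_1$ is deleted.
So (F2), and (F3) applied to $xB_x$, give
\[
 e^{-t/3}\rho_n(x)I\preceq N_x\preceq e^{t/3}\rho_n(x)I .
\]
At the point $x$ with $\Phi(x)=\phi_j+t$ this yields $\ell_j\le x$. If
$\phi_j-t\ge\phi_0$, it yields $\ell_j>x$ at the point $x\ge x_0$ with
$\Phi(x)=\phi_j-t$. Otherwise $\Phi(\ell_j)\ge\phi_0>\phi_j-t$. This proves
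\eqref{out}.

The statistics $\hat\ell_j=\ell_j(\Diag(s)^{-1/2}X)$ are scale-free, and
$|\log(\hat\ell_j/\ell_j)|\le\max|\log s_i|$. By Lemma~\ref{pivot}(b), they satisfy
\eqref{out} with an extra factor $m$. Put $\phi_j^*=\log(1+\lambda_j)$ for $j\le r$
and $\phi^*_{r+1}=\phi_0$, and let
\[
 \cG=\Big\{\max_{j\le r+1}|\Phi(\hat\ell_j)-\phi_j^*|\le n^{-1/2}(\log n)^{3/4}\Big\}.
\]
On $\cB^-$ we have $\max_j|\phi_j-\phi_j^*|\le n^{-1/2}$. So $Q_\cB(\cG)\to1$, and
Lemma~\ref{contig} gives $\bar P_\lambda(\cG)\to1$. If $K\le k_n$ and
$\omega\notin\cB^+$, then (iii) gives $\max_j|\phi_j-\phi_j^*|\ge ct_K$. The threshold
in $\cG$ is $o(t_K)$, and the second assertion follows.
\end{proof}

\subsection*{A.4\quad A first localization of the posterior}

For constants $C_1$ and $c_1\le1/2$, define the following sets of pairs $(\omega,A)$,
with $q_i$ evaluated at $W$:
\[
 \cT_1=\{K\le k_n,\ \|M_A(W)\|\le C_1\},\qquad \cT_2=\cT_1\cap\{\min_iq_i\ge c_1\}.
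\]

\begin{lemma}\label{loc}
With high probability, $\mu^*(\cT_2^c)\le e^{-n}\mu^*(\cB)/\PP(\cB)$ if $C_1$ is large
enough and $c_1$ is small enough.
\end{lemma}

\begin{proof}
We work on $\cN$ and put $\Lambda=\prod_{j\le H_0}(1+\lambda_j)^{-(m+n)/2}$.

\emph{Step 1: the denominator.} Let $\omega\in\cB$ and order the columns by strength.
Consider the event that the first $r$ columns of $A$ are each within distance one of
those of $A_0$, and that the others have norm at most one. For $j\le r$, the density
of column $j$ on its ball is at least $e^{-Cn}(m/\lambda_j)^{n/2}$, and the ball has
volume at least $(c/n)^{n/2}$. Each other column meets its constraint with probability
at least $1/2$. So the event has probability at least
$e^{-Cn}\prod_{j\le r}(1+\lambda_j)^{-n/2}$.

On this event, Hadamard's inequality gives $|R_A|\ge c\prod_{j\le r}(1+\lambda_j)^{-1}$.
Moreover,
\[
 n\sum_iq_i=\min_G\{\|W-GA^\top\|_F^2+\|G\|_F^2\}\le\|E\|_F^2+Cn\le mn+Cn .
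\]
To see the first inequality, take for $G$ the first $r$ columns of $G_0$, padded with
zeros. Then $W-GA^\top=E+G_0B^\top$ with $\|B\|_F\le C$, and
$|\tr(E^\top G_0B^\top)|\le\|E\|\|G_0\|_F\|B\|_F\le Cn$. The inequality of arithmetic
and geometric means now gives $\prod(q_i+b_i/n)\le C$. Hence
\begin{equation}\label{den}
 \mu^*(\cB)\ge e^{-Cn}\Lambda\,\PP(\cB).
\end{equation}

\emph{Step 2: smoothing the true loadings.} Let $\zeta$ be an independent $m\times H_0$
matrix whose rows $\zeta_i$ are independent and uniform on the unit ball. For
$J\in\{1,2,4,\dots\}$ put $\varsigma=c_*/\sqrt J$, where $c_*\le1/4$ is a constant with
$c_*^2\le\min b_i/2$. Define
\[
 G^\pm=G_0\pm\varsigma\zeta,\qquad W^\pm=G^\pm A_0^\top+E,\qquad
 J_A=\|A_0^\top R_AA_0\| ,
\]
and let $q_i^\pm$ be evaluated at $W^\pm$. If $J_A\le J$, then
\begin{equation}\label{qpm}
 \tfrac12(q_i^++q_i^-)=q_i+\varsigma^2\zeta_i^\top A_0^\top R_AA_0\zeta_i/n\le q_i+b_i/(2n).
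\end{equation}
With $x=1/(q_i+b_i/n)$, the ratio of $(q_i+b_i/n)^{-n/2-c^\sigma}$ to
$(q_i+b_i/(2n))^{-n/2}$ is at most $x^{c^\sigma}e^{-b_ix/4}\le C$. Therefore, for
$J_A\le J$,
\begin{equation}\label{smooth}
 L_A^*(W)\le C^m\sqrt{L_A(W^+)L_A(W^-)}\le C^m\{L_A(W^+)+L_A(W^-)\}.
\end{equation}

\emph{Step 3: the density of $W^\pm$.} We show that the measure
$\Pr(W^\pm\in dX,\ \cN)$ has density at most $(2\pi e)^{-mn/2}(CJ)^{Cn}\Lambda$. On
$\cN$, the Gaussian density of $E$ is at most $(2\pi e)^{-mn/2}e^{Cn}$. It remains to
bound, for fixed $X$, the probability that $\|X-G^\pm A_0^\top\|\le C\sqrt n$ and
$\sigma_{\min}(F_0)\ge\sqrt n/2$.

Let $\Pi_1,\Pi_2$ project onto the orthogonal complements of the top $H_0$ left and
right singular vectors of $X$. The event implies $\|\Pi_1X\|,\|X\Pi_2\|\le C\sqrt n$,
and hence the same bounds for $G^\pm A_0^\top$. Since
$\sigma_{\min}(G^\pm)\ge\sqrt m/2$, the $j$th columns of $\Pi_1G^\pm$ and $\Pi_2F_0$
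then have squared norm at most $Cn/\lambda_j$, for all $j$. The density of $G^\pm$ is
at most $(CJ)^{Cn}$ times that of a Gaussian matrix. Finally,
$\Pr(\chi_d^2\le Cn/\lambda)\le e^{Cn}(1+\lambda)^{-d/2}$. Using this with $d=m-H_0$
and $d=n-H_0$, and recalling $\lambda_1\le C_0m$, proves the bound.

\emph{Step 4: a first moment bound.} We have
$\sigma_{\min}(G^\pm_{I_l})\ge\sqrt p/4$. So \eqref{rss} and (ii) give
$\EE\sum_i\log^2s_i(W^\pm)\le C$. By Markov's inequality, the event $\cN_1$ that $\cN$
holds and $\sum_i\log^2s_i(W^\pm)\le CJ$ for all $J$ and both signs has high
probability.

Let $\cE$ be a scale-free event. We integrate $\I_\cE L_A(X)$ over
$\{X:\sum\log^2s_i(X)\le CJ\}$ in polar coordinates for each row. For fixed
directions, the vector $(\log\|x_i\|)_i$ ranges over a ball of volume at most
$(CJ/m)^{m/2}$. The area of the unit sphere in $\mathbb R^n$, multiplied by $n^{n/2}$,
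is at most $C\sqrt n(2\pi e)^{n/2}$. By \eqref{ang} and Step~3,
\begin{equation}\label{first}
 \EE\Big[\I_{\cN_1}\int\I_\cE(\omega,A,W^\pm)L_A(W^\pm)\,d\PP\Big]
 \le(CJ)^{Cn}\Lambda\,\QQ(\cE).
\end{equation}

\emph{Step 5: conclusion.} By (ii), the set $I_0=\{i:\|g_{0i}\|\le C\}$ satisfies
$\sum_{i\in I_0}g_{0i}g_{0i}^\top\succeq(m/2)I$ for large $C$. So
$\sigma_{\min}(G^\pm_{I_0})\ge\sqrt m/4$. For $i\in I_0$ we have $q_i^\pm\le C$, because
$\|A_0\|^2\le Cn$. If $J/2<J_A\le J$, then
$\|W^\pm_{I_0}R_A^{1/2}\|\ge c\sqrt{mJ}-\|E\|$. For large $J$ this implies
$\Gamma_A(W^\pm)\ge cJ$. Fix $D$. By \eqref{smooth}, \eqref{first} and
Lemma~\ref{pivot}(a), a large enough $J_0$ gives
\[
 \EE[\I_{\cN_1}\mu^*(J_A>J_0)]\le\Lambda\sum_{J>J_0}(CJ)^{Cn}e^{-cJn}\le\Lambda e^{-Dn}.
\]

If $J_A\le J_0$, then $\|M_A(W)\|\le(\sqrt{mJ_0}+\|E\|)^2/n\le C_1$. Take $J=J_0$. If
some $q_i<c_1$, then \eqref{qpm} gives $q_i^\pm/s_i(W^\pm)\le3c_1\exp\sqrt{CJ_0}$. Apply
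\eqref{smooth} and \eqref{first} to
\[
 \cE=\{K>k_n\}\cup\Big\{\min_iq_i/s_i\le3c_1\exp\sqrt{CJ_0}\Big\}.
\]
By \eqref{tail} and Lemma~\ref{pivot}(c), a small enough $c_1$ makes this contribution
at most $\Lambda e^{-Dn}$ as well. Thus
$\EE[\I_{\cN_1}\mu^*(\cT_2^c)]\le2\Lambda e^{-Dn}$. For large $D$, Markov's inequality
and \eqref{den} finish the proof.
\end{proof}

\subsection*{A.5\quad Approximate rotation invariance}

In this subsection, $O$ is uniform on the group of rotations that fix the columns of
$U_0$. For a symmetric matrix $N$, let $d(N)$ be the vector with entries
$N_{ii}-\tr(N)/m$.

\begin{lemma}\label{diag}
Let $N$ be symmetric with $\|N\|\le C$ and rank at most $k=o(n)$, and put
$d=d(ONO^\top)$. Then $n\EE\|d\|^2\le C(k+1)$. For every fixed $\varepsilon>0$,
\[
 \EE\exp\Big\{\frac{cn}\varepsilon\sum_i\min(|d_i|,\varepsilon)^2\Big\}
 \le Ce^{C(k+1)/\varepsilon},
\]
where the constants do not depend on $\varepsilon$.
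\end{lemma}

\begin{proof}
The $i$th row of $O$ is $U_0u_i+(1-\|u_i\|^2)^{1/2}z$, where $z$ is a uniform unit
vector orthogonal to the columns of $U_0$. The variable $z^\top Nz$ has mean
$\tr(N)/m+O(1/m)$ and variance $O(k/m^2)$. Hence
$\EE d_i^2\le C\{\|u_i\|^4+\|u_i\|^2/m+(k+1)/m^2\}$, and (ii) gives the first claim.

For the second claim, write $N$ as the difference of its positive and negative parts.
By the Cauchy--Schwarz inequality it suffices to treat $N=TT^\top$. Then $d_i$ is the
squared norm of the $i$th row of $OT$, minus $\tr(N)/m$, and
$\tr(N)/m\le\varepsilon$. The map $x\mapsto\min(|x^2-\tr(N)/m|,\varepsilon)$ is
$2\sqrt{2\varepsilon}$-Lipschitz. Hence $f=\{\sum\min(|d_i|,\varepsilon)^2\}^{1/2}$ is
$C\sqrt\varepsilon$-Lipschitz in $O$. By (F2),
$\EE\exp\{cn(f-\EE f)^2/\varepsilon\}\le C$. Now use $f^2\le2(f-\EE f)^2+2\EE\|d\|^2$.
\end{proof}

Put $N_A=M_A(W)-M_0$. The matrices $WR_AW^\top-ER_AE^\top$ and $E(I-R_A)E^\top$ have
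ranks at most $2H_0$ and $K$. So, on $\cN$ and $\cT_1$, the matrix $N_A$ has rank at
most $K+2H_0$ and bounded norm. Consequently,
\begin{equation}\label{nuc}
 \sum_i|q_i-1-e_i|\le C(K+1),\qquad\sum_i(q_i-1)^2\le C(K+1).
\end{equation}
Put $\Delta_A=\tr(N_A)/m$, which is $O((K+1)/n)$. For a constant
$\varepsilon_0\le1/2$, define
\[
 \cT_3=\cT_1\cap\{\max_i|q_i-1|\le\varepsilon_0\},\qquad\cZ=\prod_i(1+e_i)^{-n/2},
\]
\[
 d\mu=L_A(W)\,d\PP,\qquad
 d\bar\mu=\I_{\cT_1}|R_A|^{m/2}(1+\Delta_A)^{-mn/2}\,d\PP .
\]
The measure $\bar\mu$ does not change when $W$ and $E$ are multiplied from the left by
the same orthogonal matrix. The next lemma is the central step of the proof.

\begin{lemma}\label{comp}
Given $C_1$, let $\varepsilon_0$ be small enough. Let $f\ge0$ be a function of $\omega$
that does not depend on the data and, for each $n$, is bounded on $\{K\le k_n\}$. With
high probability,
\[
 \mu[f;\cT_3]\le C\cZ\,\bar\mu[fe^{CK}],\qquad
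 \cZ\,\bar\mu[f]\le C\mu[fe^{CK};\cT_3].
\]
\end{lemma}

\begin{proof}
Put $d=d(N_A)$ and $\Delta=\Delta_A$, so that $q_i=1+\Delta+e_i+d_i$ and $\sum d_i=0$.
On $\cT_1$ we have $d\mu=\cZ e^\psi d\bar\mu$, where
\[
 -\frac2n\psi=\sum_i\Big\{\log\Big(1+\frac{e_i}{1+\Delta}\Big)-\log(1+e_i)\Big\}
 +\sum_i\log\Big(1+\frac{d_i}{1+\Delta+e_i}\Big).
\]
On $\cN$, the first sum is $O(|\Delta|(|\sum e_i|+\sum e_i^2))=O((K+1)/n)$. On $\cN$ and
$\cT_3$ we have $\|d\|_\infty\le2\varepsilon_0$, and the second sum equals
$-d^\top e/(1+\Delta)^2+O(\|d\|^2+\sum e_i^4)$. Thus
\begin{equation}\label{psi}
 |\psi|\le C(K+1)+Cn\|d\|^2+Cn|d^\top e|,
\end{equation}
with $C$ independent of $\varepsilon_0$.

Replace $E$ by $OE$, and hence $W$ by $OW$. This changes neither the law of the data
nor $\bar\mu$. We condition on $A_0$ and the unrotated $E$, with $\|E\|\le C\sqrt n$.
From here on, $N_A$ and $M_0$ refer to the unrotated data, while $d$, $e$, $\psi$,
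$\cT_3$ and $\cN$ refer to the rotated data. We claim that, for every
$(\omega,A)\in\cT_1$,
\begin{equation}\label{expm}
 \EE_O\big[e^{|\psi|}\I_{\cT_3}\I_\cN\big]\le e^{C_2(K+1)}.
\end{equation}

Let $\Pi$ project onto the span of the columns of $U_0$ and $N_A$, which has dimension
at most $K+3H_0$. Let $O_1$ be an independent uniform rotation that fixes this space
pointwise. Replacing $O$ by $OO_1$ preserves its law and leaves $d=d(ON_AO^\top)$
unchanged. It turns $d^\top e$ into
\[
 \tr\{\Diag(d)\,OO_1M_0O_1^\top O^\top\},
\]
which is $C\|d\|$-Lipschitz in $O_1$. Moreover,
$\EE(O_1M_0O_1^\top)=\Pi M_0\Pi+x(I-\Pi)$ for some $x\in[0,C]$. So the mean of
$d^\top e$ over $O_1$ is $d^\top\tilde d$, where $\tilde d=d(O\tilde NO^\top)$ and
$\tilde N=\Pi M_0\Pi-x\Pi$. By (F2), for any small constant $c'>0$ there is $C'$ such
that
\[
 \EE_{O_1}\exp(Cn|d^\top e|)\le2\exp(Cn|d^\top\tilde d|+Cn\|d\|^2)
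 \le2\exp(c'n\|\tilde d\|^2+C'n\|d\|^2).
\]
Insert this in \eqref{psi} and apply the Cauchy--Schwarz inequality. Since
$\|\tilde d\|_\infty\le C$, Lemma~\ref{diag} with $\varepsilon=C$ bounds the factor
containing $\tilde d$, if $c'$ is small. Lemma~\ref{diag} with
$\varepsilon=2\varepsilon_0$ then bounds the factor containing $d$, if $\varepsilon_0$
is small. This proves \eqref{expm}.

The first inequality of the lemma follows from \eqref{expm} by Fubini's theorem and
Markov's inequality.

For the second, we may assume $\bar\mu[f]>0$. Let $\pi$ be the probability measure
proportional to $f\,d\bar\mu$. By Lemma~\ref{diag}, the probability that
$\|d\|_\infty>\varepsilon_0/2$ is $O(k_n/n)=o(1)$, uniformly on $\cT_1$. Hence
$\pi(\cT_3)\ge1/2$ with high probability. By the Cauchy--Schwarz inequality,
\[
 \tfrac14\le\pi\big[e^{\psi+C_2(K+1)};\cT_3\big]\ \pi\big[e^{-\psi-C_2(K+1)};\cT_3\big].
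\]
By \eqref{expm}, the last factor is at most $C$ with high probability. This is the
second inequality.
\end{proof}

\subsection*{A.6\quad Proof of Theorem~\ref{main}}

All inequalities below hold with high probability.

\emph{Step 1: removing the inverse gamma prior.} We have
$\log\{L_A^*(W)/L_A(W)\}=\sum_i\chi_i(q_i)$, where
$\chi_i(q)=\frac n2\log q-(\frac n2+c^\sigma)\log(q+b_i/n)$. The derivative of $\chi_i$
is bounded on $[c_1,\infty)$. By \eqref{nuc}, on $\cT_2$ the sum equals
$\sum_i\chi_i(1+e_i)+O(K+1)$, and the first term is free of $(\omega,A)$. Since
$K\le\bar K$ on $\cB$ and $\cT_3\subseteq\cT_2$, Lemma~\ref{loc} gives
\begin{equation}\label{odds}
 \frac{\PP(\cA\mid y)}{\PP(\cB\mid y)}\le\frac{e^{-n}}{\PP(\cB)}
 +C\,\frac{\mu[e^{CK};\cA\cap\cT_2]}{\mu(\cB\cap\cT_3)}.
\end{equation}

\emph{Step 2: a low rank rotation to a uniform frame.} Let $U'$ be an independent
uniform frame. With high probability, it satisfies (ii) and $\|U'^\top U_0\|\le1/2$.
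Under the latter condition put
\[
 V=U_0-U',\qquad T=I-U'^\top U_0,\qquad O'=I-VT^{-1}V^\top .
\]
Since $V^\top V=T+T^\top$ and $V^\top U_0=T$, the matrix $O'$ is orthogonal and
$O'U_0=U'$. If the condition fails, let $O'$ be any orthogonal matrix with $O'U_0=U'$,
chosen as a measurable function of $U'$. Then
$W'=O'W=\sqrt m\,U'A_0^\top+O'E$ has law $\bar P_\lambda$.

Primes now indicate quantities computed from $W'$ and $O'E$. The set $\cT_1$ and the
measure $\bar\mu$ are the same for both data sets. Conditionally on $U'$,
Lemma~\ref{comp} applies to $W'$ as well.

Let $M$ be $M_A(W)$ with $(\omega,A)\in\cT_2$, or let $M=M_0$. In this paragraph $q$
and $q'$ denote the diagonals of $M$ and $O'MO'^\top$. We can write
$O'MO'^\top-M=VB^\top+BV^\top$ with $\|B\|_F\le C$. So
$|q_i'-q_i|\le2\|V_i\|\|B_i\|$, where the rows of $V$ satisfy $\sum\|V_i\|^4\le C/m$. In
particular, $\|q'-q\|^2\le Cm^{-1/2}$. Using $\sum q_i'=\sum q_i$, H\"older's inequality
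and \eqref{nuc},
\begin{align*}
 \Big|\sum_i\log\frac{q_i'}{q_i}\Big|
 &\le\Big|\sum_i(q_i'-q_i)\Big(\frac1{q_i}-1\Big)\Big|+C\|q'-q\|^2\\
 &\le C\Big\{\sum_i\|V_i\|^4\sum_i(q_i-1)^4\Big\}^{1/4}+Cm^{-1/2}\le C(k_n/m)^{1/4}.
\end{align*}
Hence, uniformly on $\cT_2$ and with deterministic error bounds,
\begin{equation}\label{crude}
 L_A(W)=e^{o(n)}L_A(W'),\qquad\max_i|q_i'-q_i|=o(1),\qquad\cZ=e^{o(n)}\cZ'.
\end{equation}

\emph{Step 3: the denominator of \eqref{odds}.} By Lemmas~\ref{contig},
\ref{pivot}(b) and \ref{test}, $\max|\log s_i(W')|=o(1)$ and $W'\in\cG$. The event
$\cE_0=\{\max|\log(q_i/s_i)|>\varepsilon_0/4\}$ is scale-free, and
$\QQ(\cE_0\mid\omega)\le e^{-cn}$ for $K\le k_n$. Also, $\|M_A\|\le\Gamma_A\max q_i$. So
on $\cB\setminus\cT_3'$, either $\cE_0$ holds at $W'$ or $\Gamma_A(W')>C_1/2$. We may
assume that $C_1$ was chosen large enough for Lemma~\ref{pivot}(a) to apply. Then
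Lemma~\ref{inv} gives $\mu'(\cB\cap\cT_3')\ge\mu'(\cB)/2$. Applying Lemma~\ref{comp} to
$W$ and then to $W'$,
\begin{equation}\label{low}
 \mu(\cB\cap\cT_3)\ge c\,\cZ\bar\mu(\cB)\ge c\,(\cZ/\cZ')\,\mu'(\cB).
\end{equation}

\emph{Step 4: the numerator of \eqref{odds}.} Two more applications of
Lemma~\ref{comp} give, for a constant $C_3$,
\[
 \mu[e^{CK};\cA\cap\cT_3]\le C(\cZ/\cZ')\,\mu'[e^{C_3K};\cA\cap\{K\le k_n\}].
\]
On $\cT_2\setminus\cT_3$, \eqref{crude} gives $\max|q_i'-1|>\varepsilon_0/2$, so $\cE_0$
holds at $W'$. Using \eqref{crude} again, and $k_n=o(n)$,
\[
 \mu[e^{CK};\cT_2\setminus\cT_3]\le e^{o(n)}(\cZ/\cZ')\,\mu'(\cE_0\cap\{K\le k_n\}).
\]
Together with \eqref{low} and $W'\in\cG$, this bounds the last ratio in \eqref{odds} by
$C\mu'[f]/\mu'(\cB)$, where
\[
 f(\omega,A,X)=\I\{K\le k_n\}\big(e^{C_3K}\,\I_\cA\,\I\{X\in\cG\}+e^{o(n)}\,\I_{\cE_0}\big)
\]
is scale-free and is evaluated at $X=W'$. By Lemma~\ref{test},
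\[
 \EE_\QQ f\le\EE\big(e^{C_3K}\I_{\cA\cap\cB^+}\big)
 +Cm\max_{k\le k_n}e^{Ck-cnt_k^2}+e^{o(n)-cn}.
\]
By the definition of $t_k$, the last two terms are $o(n^{-D})$ for every $D$. Finally,
$e^{C_3}\le\xi_n$ for large $n$. Lemma~\ref{inv} completes the proof. \qed

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{BCF} Bai, Z., Choi, K.P. and Fujikoshi, Y. (2018). Consistency of AIC and BIC in estimating the number of significant components in high-dimensional principal component analysis. \emph{Ann. Statist.} 46, 1050--1076.
\bibitem{BS} Bai, Z. and Silverstein, J.W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\bibitem{BBP} Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 1643--1697.
\bibitem{BGN} Benaych-Georges, F. and Nadakuditi, R.R. (2011). The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 494--521.
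\bibitem{BPV} Berger, J.O., Pericchi, L.R. and Varshavsky, J.A. (1998). Bayes factors and marginal distributions in invariant situations. \emph{Sankhy\=a A} 60, 307--321.
\bibitem{BD} Bhattacharya, A. and Dunson, D.B. (2011). Sparse Bayesian infinite factor models. \emph{Biometrika} 98, 291--306.
\bibitem{Drton} Drton, M., Gross, E., Kosta, D., Leykin, A., McCormack, A., Sullivant, S. and Windisch, D. (2025). Singular learning theory for factor analysis. arXiv:2511.15419.
\bibitem{FGZ} Fan, J., Guo, J. and Zheng, S. (2022). Estimating number of factors by adjusted eigenvalues thresholding. \emph{J. Amer. Statist. Assoc.} 117, 852--861.
\bibitem{FS} Fr\"uhwirth-Schnatter, S. (2023). Generalized cumulative shrinkage process priors with applications to sparse Bayesian factor analysis. \emph{Phil. Trans. R. Soc. A} 381, 20220148.
\bibitem{GZ} Gao, C. and Zhou, H.H. (2015). Rate-optimal posterior contraction for sparse PCA. \emph{Ann. Statist.} 43, 785--818.
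\bibitem{GGV} Ghosal, S., Ghosh, J.K. and van der Vaart, A.W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.
\bibitem{Gru} Grushanina, M. (2026). Weak factor recovery in sparse Bayesian factor models under exchangeable shrinkage process prior. arXiv:2610.40491.
\bibitem{KC} Kowal, D.R. and Canale, A. (2023). Semiparametric functional factor models with Bayesian rank selection. \emph{Bayesian Anal.} 18, 1161--1189.
\bibitem{LPKL} Lee, K., Park, S., Kim, S. and Lee, J. (2024). Bayesian analysis of spiked covariance models: correcting eigenvalue bias and determining the number of spikes. arXiv:2412.10753.
\bibitem{LDD} Legramanti, S., Durante, D. and Dunson, D.B. (2020). Bayesian cumulative shrinkage for infinite factorizations. \emph{Biometrika} 107, 745--752.
\bibitem{MD} Mauri, L. and Dunson, D.B. (2026). Overfitted high-dimensional matrix factorizations via adaptive spectral shrinkage. arXiv:2606.19540.
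\bibitem{Mec} Meckes, E.S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.
\bibitem{NTSB} Nakajima, S., Tomioka, R., Sugiyama, M. and Babacan, S.D. (2012). Perfect dimensionality recovery by variational Bayesian PCA. \emph{Adv. Neural Inf. Process. Syst.} 25, 971--979.
\bibitem{OK} Ohn, I. and Kim, Y. (2022). Posterior consistency of factor dimensionality in high-dimensional sparse factor models. \emph{Bayesian Anal.} 17, 491--514.
\bibitem{OLK} Ohn, I., Lin, L. and Kim, Y. (2023). A Bayesian sparse factor model with adaptive posterior concentration. arXiv:2305.18488.
\bibitem{OMH1} Onatski, A., Moreira, M.J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41, 1204--1231.
\bibitem{OMH2} Onatski, A., Moreira, M.J. and Hallin, M. (2014). Signal detection in high dimension: the multispiked case. \emph{Ann. Statist.} 42, 225--254.
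\bibitem{Paul} Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} 17, 1617--1642.
\bibitem{PWBM} Perry, A., Wein, A.S., Bandeira, A.S. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} 46, 2416--2451.
\bibitem{RG} Ro\v ckov\'a, V. and George, E.I. (2016). Fast Bayesian factor analysis via automatic rotations to sparsity. \emph{J. Amer. Statist. Assoc.} 111, 1608--1622.
\bibitem{RM} Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. \emph{J. R. Stat. Soc. B} 73, 689--710.
\bibitem{Tyl} Tyler, D.E. (1987). Statistical analysis for the angular central Gaussian distribution on the sphere. \emph{Biometrika} 74, 579--589.
\bibitem{Ver} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
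\end{thebibliography}
\end{document}
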